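# Interaction-induced conversion of anomalously diffracting beams into phase-routed solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a normally injected beam in a Kerr waveguide array can convert a self-defocusing tilted beam into a free soliton, and that their relative phase can send this soliton to any of $N$ outputs. The number $N$ is arbitrary, the efficiency is arbitrarily close to one, and the soliton persists for arbitrarily many diffraction lengths. The result holds for wide beams tilted slightly past the zero-diffraction angle, where we also find the sharp intensity threshold.

---

In an array of coupled Kerr waveguides, the direction of a beam decides what the nonlinearity does to it. Near normal incidence the beam self-focuses and discrete solitons form [1,2]. Beyond the zero-diffraction angle, diffraction is anomalous and the same nonlinearity speeds up the spreading [3]. Whether a second beam can reverse this spreading matters for all-optical switching, and for other lattices that obey the same equation.

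Linzon *et al.* [4] observed such a reversal in a glass array. A self-defocusing tilted beam (TB), launched a few sites from a normally injected soliton, was relocalized, and the relative phase selected its output among the intermediate sites. Their evidence was an experiment over 1.8 coupling lengths, together with simulations in which the effect required comparable amplitudes. Later work on the optical diametric drive showed that an anomalous wave can be held against a normal partner of suitably matched power, with which it then accelerates [5–8]. These results are experimental, numerical, or based on variational and Thomas–Fermi approximations. We know of no proof that the interaction relocalizes a TB, and of no guarantee for the efficiency, the distance or the number of outputs.

In this paper we give such a proof in the model of Ref. [4]. A normal beam (NB) shifts the wavenumber of the TB across the zero-diffraction point, and the TB leaves as a soliton that no longer needs its partner. Shifts by cross-phase modulation with walk-off are well known in fibers [9], as is the steering of solitons by a relative phase [10]. What is new is the conversion theorem with its threshold, the $N$-way routing, and the nonlinear estimate that makes both rigorous. The difficulty is that the NB is much stronger than the TB and modulationally unstable, so it cannot be followed over the distances needed. We show that the TB outruns everything the NB can emit.

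After rescaling and removal of a common phase, the model on an infinite array reads

$$
i\frac{d\Phi_n}{dz}+\Phi_{n+1}+\Phi_{n-1}+|\Phi_n|^2\Phi_n=0. \tag{1}
$$

It conserves the power $\|\Phi\|^2=\sum_n|\Phi_n|^2$. A wide linear beam of wavenumber $k$ moves with slope $2\sin k$ and has diffraction coefficient $\cos k$. We launch the TB at $K=\pi/2+\delta$, with $\delta>0$ small, and set

$$
\ell=\ln(1/\delta),\qquad h=\delta/\Lambda,\qquad b=h\sqrt\delta,\qquad 1\le\Lambda\le\ell^{1/12}. \tag{2}
$$

The TB has width $1/h$ and amplitude $b$. Its diffraction length and its nonlinear length are both $1/b^2$. For large $\Lambda$ its spectrum lies well inside the anomalous region. The input is $\Phi(0)=A+e^{i\theta}B$, where

$$
\begin{aligned}
A_n&=\sqrt\delta\,f(hn)+b\,p(hn)e^{iKn},\qquad B_n=b\,g(hn)e^{iKn},\\
f(x)&=\sqrt r\,\exp(-x^2/R^2-2dx/R),\qquad R=\Lambda^2 .
\end{aligned}\tag{3}
$$

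Here $r,d\ge0$, and $g,p$ are Schwartz functions. The NB $A$ is a Gaussian centered at $n=-dR/h$, so the TB $B$ moves away from it. The Gaussian has intensity $I=r\delta$ at the center of the TB. The term with $p$ is an optional weak sideband of the NB.

**Theorem 1 (conversion).** *Fix $r,d,g,p$ and $L>0$. Put $k=K-I$ and $z_1=\ell^{3/4}/h$, and let $\psi$ solve*

$$
i\psi_\tau+(r-1)\psi_{yy}+|\psi|^2\psi=0,\qquad \psi(y,0)=\psi_0(y):=e^{i\theta}g(y)+p(y). \tag{4}
$$

*There are constants $C$ and $\Lambda_0$ with the following property. If $\Lambda_0\le\Lambda\le\ell^{1/12}$, then for every $\theta$ there is a real $\omega$ such that*

$$
W_n(z)=b\,e^{i(kn+2z\cos k+\omega)}\,\psi\big(h(n-2z\sin k),\,b^2z\big)
$$

*satisfies, for all $z_1\le z\le L/b^2$,*

$$
\sup_{n\ge2z-z_1}|\Phi_n-W_n|\le\frac{Cb}{\Lambda},\qquad
\sum_{n\ge2z-z_1}|\Phi_n-W_n|^2\le\frac{C}{\Lambda^2}\,\frac{b^2}{h}. \tag{5}
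$$

The TB power $P_{\rm TB}=\|B\|^2$ is of order $b^2/h$, so both errors are relatively small. The region in (5) contains the outgoing beam, because

$$
2z(1-\sin k)\le (r-1)^2L\Lambda/h\ll z_1 . \tag{6}
$$

Equation (4) is defocusing for $r<1$ and focusing for $r>1$. **Self-focusing is therefore restored exactly when $I$ exceeds $K-\pi/2$.** In ray terms, $2\cos k+2|A|^2$ is conserved, so leaving the NB raises $\cos k$ by $I$.

If $p=0$, the intensity $|\psi|^2$ does not depend on $\theta$. Phase control in this regime thus needs some spectral overlap between the beams. The next result shows that an arbitrarily weak overlap suffices.

**Theorem 2 (routing).** *Fix $r>1$, $d\ge0$, an integer $N\ge1$ and $0<\eta<1$. Define $Y$ by $\tanh Y=1-\eta/2$, and call any interval of length $2Y/h$ on the array a channel. Take*

$$
g=Q:=\sqrt{2(r-1)}\,\operatorname{sech}y,\qquad p=-\varepsilon yQ,\qquad L=\frac{NY}{2(r-1)\varepsilon},\qquad z_L=\frac{L}{b^2}.
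$$

*For every sufficiently small $\varepsilon>0$ there is $\Lambda_1$ such that the following hold whenever $\Lambda_1\le\Lambda\le\ell^{1/12}$.*

*(i) Without the NB ($A=0$), no channel holds more than $\eta P_{\rm TB}$ at $z_L$.*

*(ii) With the NB, for all $\theta$ and all $z_1\le z\le z_L$, the channel centered at*

$$
n_\theta(z)=2z\sin k+\frac{NY}{h}\,\frac{z}{z_L}\,\sin\theta \tag{7}
$$

*holds at least $(1-\eta)P_{\rm TB}$. The remaining sites with $n\ge2z-z_1$ hold at most $\eta P_{\rm TB}$.*

The phases with $\sin\theta_j=(2j-1-N)/N$, $j=1,\dots,N$, therefore address $N$ disjoint output channels. Fixing $\Lambda=\Lambda_1$ shows that every tilt in some interval $(\pi/2,\pi/2+\delta_0)$ works. The sideband carries only $O(\varepsilon^2)P_{\rm TB}$, and the TB carries only a fraction $O(h^2/\Lambda^2)$ of the NB power. For $r>2$ and large $\Lambda$, all the channels lie between the NB and the point that the undisturbed TB would reach.

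The NB is a high-order beam and may filament, but it never disperses. Indeed, $H=\sum_n(\tfrac12|\Phi_n|^4-|\Phi_{n+1}-\Phi_n|^2)$ is conserved and is initially dominated by the quartic term of the Gaussian. For $r>0$ and small $\delta$ this gives $\sup_n|\Phi_n(z)|^2\ge2H/\|\Phi\|^2\ge I/2$ for all $z$.

We now turn to the proofs, starting with the estimate that screens the TB from the NB. A maximal speed for a single solution is a familiar bound of Lieb–Robinson type [11]. We need instead to compare two nonlinear solutions, at the exact speed 2 and with no smallness of their difference. For this we adapt the smoothing that exponential weights produce in the Korteweg–de Vries equation [12].

**Lemma (screening).** *Let $\Phi$ and $\Psi$ solve (1) with finite-power data $\Phi(0)=F+G$ and $\Psi(0)=G$, and put $\rho=\|G\|$. For $0<\mu\le1$ and $z\ge0$,*

$$
\big\|e^{\mu(n-2z)}(\Phi-\Psi)(z)\big\|\le\big[1+\rho(\|\Phi\|+\rho)z\big]\,e^{(\mu^3+\rho^4/\mu)z}\,\|e^{\mu n}F\|. \tag{8}
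$$

*Proof.* Assume that the right side is finite. Let $V=|\Phi|^2$, and consider the linear equation

$$
iw_n'+w_{n+1}+w_{n-1}+V_nw_n=S_n. \tag{9}
$$

Put $u_n=e^{\mu(n-2z)}w_n$ and $(\mathcal Du)_n=u_{n+1}-iu_n$. The real potential drops out of the derivative of $\|u\|^2$. The hopping terms contribute through

$$
2\operatorname{Im}\sum_nu_{n+1}\bar u_n=2\|u\|^2-\|\mathcal Du\|^2,
$$

and we obtain

$$
\tfrac12\frac{d}{dz}\|u\|^2=2(\sinh\mu-\mu)\|u\|^2-\sinh\mu\,\|\mathcal Du\|^2+\operatorname{Im}\sum_ne^{\mu(n-2z)}S_n\bar u_n. \tag{10}
$$

Here $2(\sinh\mu-\mu)\le\mu^3$ and $\sinh\mu\ge\mu$. Since $\big||u_{n+1}|-|u_n|\big|\le|(\mathcal Du)_n|$, summing the increments of $|u_n|^2$ from both ends gives

$$
\sup_n|u_n|^2\le\|u\|\,\|\mathcal Du\|. \tag{11}
$$

Let $F(z)$ and $G(z)$ solve (9) with $S=0$ and data $F$ and $G$. Then $\Phi=F(z)+G(z)$ and $\|G(z)\|=\|\Psi(z)\|=\rho$. The difference $\phi=G(z)-\Psi$ vanishes at $z=0$ and solves (9) with

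$$
S=-\operatorname{Re}\big[\bar F(\Phi+G)+\bar\phi\,(G+\Psi)\big]\Psi .
$$

The pair $(F,\phi)$ solves a real-linear system with bounded coefficients, so its weighted norms stay finite.

Denote the weighted versions of $F(z)$ and $\phi$ by $u_F$ and $u$. Equation (10) gives $\|u_F\|\le e^{\mu^3z}\|e^{\mu n}F\|$. For $u$, inequality (11) bounds the last term of (10) by

$$
\rho(\|\Phi\|+\rho)\|u_F\|\,\|u\|+2\rho^2\|u\|\,\|\mathcal Du\| .
$$

The second summand is at most $\mu\|\mathcal Du\|^2+\rho^4\|u\|^2/\mu$, and its first part is absorbed by the negative term in (10). Hence

$$
\frac{d}{dz}\|u\|\le(\mu^3+\rho^4/\mu)\|u\|+\rho(\|\Phi\|+\rho)\|u_F\| .
$$

Integrating, and using $\Phi-\Psi=F(z)+\phi$, gives (8). ∎

*Proof of Theorem 1.* Constants depend only on $r,d,g,p,L$. Taking $\Lambda_0$ large forces $\delta$ to be small. We write $\tilde O(h^j)$ for a quantity bounded by $C\ell^Ch^j$, so that $\delta=\tilde O(h)$ and $b=\tilde O(h^{3/2})$. The first two steps use the standard method of residual estimates [13].

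*Step 1: the TB leaves the NB.* Put $x=hn$, $s=hz$ and $s_1=hz_1=\ell^{3/4}$. For $0\le z\le z_1$ we approximate $\Phi$ by

$$
U_n=\sqrt\delta\,e^{2iz}(a_0+ha_1)+b\,i^nv+\tfrac14b\delta\,(-i)^ne^{4iz}a_0^2\bar v . \tag{12}
$$

The envelopes are functions of $(x,s)$, defined by

$$
\begin{aligned}
&a_0=f\,e^{i\Lambda f^2s},\\
&i\partial_sa_1+\Lambda(2|a_0|^2a_1+a_0^2\bar a_1)=-\partial_x^2a_0,&&a_1(x,0)=0,\\
&\partial_sv+2\partial_xv=2i\Lambda f^2v,&&v(x,0)=\psi_0(x)e^{i\Lambda x}.
\end{aligned}
$$

The last equation has the solution

$$
v=\psi_0(y)\exp\Big(i\Lambda y+i\Lambda\int_y^{y+2s}f^2\Big),\qquad y=x-2s. \tag{13}
$$

To bound $a_1$, write $a_1=e^{i\Lambda f^2s}(\alpha_1+i\alpha_2)$ and $q=e^{-i\Lambda f^2s}\partial_x^2a_0$. Then

$$
\partial_s\alpha_1=-\operatorname{Im}q,\qquad \partial_s\alpha_2=2\Lambda f^2\alpha_1+\operatorname{Re}q .
$$

Thus $\alpha_1$ and $\alpha_2$ are polynomials in $s,\Lambda,f,f',f''$, and each term contains $f$ or one of its derivatives. For $s\le s_1$, it follows that $a_0$, $a_1$ and each of their derivatives are bounded by $C\ell^Ce^{-x^2/2R^2}$. Each Sobolev norm of $v$ is $\tilde O(1)$.

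Insert (12) into (1) and expand the shifts $x\pm h$. The equations for $a_0$ and $a_1$ cancel the terms of order $\sqrt\delta\,h$ and $\sqrt\delta\,h^2$. The equation for $v$ cancels those of order $bh$. The last term of (12) cancels the four-wave-mixing term $b\delta(-i)^ne^{4iz}a_0^2\bar v$, since $i\,d/dz$ acting on $e^{4iz}$ gives $-4$ and the hopping acting on $(-i)^n$ gives zero at leading order.

The remaining terms have amplitudes $\sqrt\delta\,h^3$, $bh^2$, $b\delta h$, $b\delta^2$, $\sqrt\delta\,b^2$ or smaller. All are $\tilde O(h^{7/2})$, and each multiplies a function of $x$ whose $H^1$ norm is $\tilde O(1)$. Sampling on the lattice costs a factor $h^{-1/2}$, so the residual has norm $\tilde O(h^3)$.

Since $|U_n|^2\le C\delta$, the error $E=\Phi-U$ satisfies

$$
\frac{d}{dz}\|E\|\le C(\delta+\|E\|^2)\|E\|+\tilde O(h^3),\qquad\|E(0)\|=\tilde O(h^2).
$$

We have $\delta z_1=\Lambda\ell^{3/4}\le\ell^{5/6}$. Gronwall's inequality, under the self-consistent assumption $\|E\|^2\le\delta$, gives

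$$
\|E(z_1)\|\le\tilde O(h^2)\,e^{C\ell^{5/6}}\le h^{7/4}. \tag{14}
$$

At $s=s_1$ the phase in (13) equals $\Lambda(1-r)y+\sigma(y)$ plus a constant, where

$$
\sigma(y)=\Lambda\int_0^y(r-f^2)-\Lambda\int_{y+2s_1}^\infty f^2 .
$$

We claim that $|\sigma|+|\sigma'|\le C(1+y^2)/\Lambda$. For the first term this follows from $|r-f^2(x)|\le C|x|/\Lambda^2$. For $y\ge-s_1$, the second term and its derivative are at most $C\Lambda^3e^{-2s_1^2/R^2}\le C/\Lambda$. For $y<-s_1$, they are at most $C\Lambda^3\le Cy^2/\Lambda$. This proves the claim, and hence $\|\psi_0(e^{i\sigma}-1)\|_{H^1}\le C/\Lambda$.

Now split $\Phi(z_1)=F+G$, where $F$ is the first term of (12) at $z_1$. Because $\pi/2+\Lambda(1-r)h=k$, there is a real $\omega_1$ such that

$$
G_n=b\,e^{i(kn+\omega_1)}\,(\psi_0e^{i\sigma})(hn-2s_1)+\tilde E_n,\qquad\|\tilde E\|\le2h^{7/4}. \tag{15}
$$

*Step 2: the outgoing beam on its own.* Let $\Psi$ solve (1) for $z\ge z_1$ with $\Psi(z_1)=G$. With $\hat u(\xi)=\sum_nu_ne^{-in\xi}$, use the norm

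$$
\|u\|_*=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat u|\,d\xi+h^{1/2}\|u\| .
$$

It is preserved by the linear part of (1), by conjugation and by multiplication by $e^{ikn}$. It also satisfies

$$
\sup_n|u_n|\le\|u\|_*\le2\|u\|,\qquad\|uw\|_*\le\|u\|_*\|w\|_*,\qquad\|\varphi(hn-y_0)\|_*\le C\|\varphi\|_{H^1}.
$$

The last inequality follows from $\|\hat\varphi\|_{L^1}\le C\|\varphi\|_{H^1}$ and $h\sum_n|\varphi(hn-y_0)|^2\le C\|\varphi\|_{H^1}^2$.

The solution of (4) is bounded in $H^4$ for $0\le\tau\le L$, uniformly in $\theta$. For $r\ne1$ this is global regularity of the one-dimensional cubic Schrödinger equation [14]. For $r=1$ the solution is $\psi_0e^{i|\psi_0|^2\tau}$. In particular $\|W\|_*\le Cb$.

Choose $\omega=\omega_1-2z_1\cos k$. Both $2s_1(1-\sin k)$ and $b^2z_1$ are $O(\delta)$, and $h^{7/4}\le b/\Lambda$. Therefore (15) gives $\|G-W(z_1)\|_*\le Cb/\Lambda$.

Insert $W$ into (1) and use (4). Up to a phase factor, the residual is

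$$
bh^2\big[\cos k-(r-1)\delta\big]\psi_{yy}
$$

plus a third-order Taylor remainder of norm at most $Cbh^3\|\psi\|_{H^4}$. Since $\cos k=\sin((r-1)\delta)$ and $h^3=b^2/\Lambda$, the residual has $*$-norm at most $Cb^3/\Lambda$. By Duhamel's formula, $e(z)=\|\Psi(z)-W(z)\|_*$ obeys

$$
e(z)\le\frac{Cb}{\Lambda}(1+b^2z)+C\int_{z_1}^z(b^2+e^2)\,e\,dz' .
$$

For $b^2z\le L$ and large $\Lambda$, Gronwall's inequality keeps $e\le b$ and yields

$$
\|\Psi(z)-W(z)\|_*\le Cb/\Lambda. \tag{16}
$$

*Step 3: the NB cannot catch up.* Apply the Lemma from $z_1$ onward, with $\mu=h\ell^{1/3}$. By (15), $\rho^2\le Cb^2/h$. For $z\le L/b^2$ we therefore have

$$
\mu^3z\le L\ell/\Lambda,\qquad\rho^4z/\mu\le CL\Lambda\,\ell^{-1/3}\le C .
$$

The bracket in (8) is at most $e^{C\ell}$. So is $\|e^{\mu n}F\|$, by the Gaussian bounds on $a_0$ and $a_1$ and the inequality $\ell^{1/3}x-x^2/4R^2\le\ell^{2/3}R^2\le\ell$.

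On the sites $n\ge2z-z_1$, the weight $e^{\mu(n-2(z-z_1))}$ is at least $e^{\mu z_1}=\exp(\ell^{13/12})$. Hence

$$
\Big(\sum_{n\ge2z-z_1}|\Phi_n-\Psi_n|^2\Big)^{1/2}\le\exp\big(C\ell-\ell^{13/12}\big)\le\frac b\Lambda .
$$

Together with (16), this proves (5). ∎

*Proof of Theorem 2.* For fixed $\varepsilon$, Theorem 1 and (6) reduce both claims to statements about $\psi$. The errors, including those from replacing sums by integrals, are $o(P_{\rm TB})$ as $\Lambda\to\infty$. Constants below do not depend on $\varepsilon$ or $\theta$.

For (i), apply Theorem 1 with the same $g$ and $L$, but with $r$ and $p$ replaced by zero. By conservation of power, the sites $n<2z-z_1$ then hold $o(P_{\rm TB})$. The function $\bar\psi$ solves the defocusing equation $i\bar\psi_\tau+\bar\psi_{yy}=|\psi|^2\bar\psi$. Its pseudoconformal identity [14] is

$$
\frac{d}{d\tau}\Big(\|(y+2i\tau\partial_y)\bar\psi\|_{L^2}^2+J\Big)=\frac J\tau,\qquad J=2\tau^2\int|\psi|^4dy .
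$$

Gronwall's inequality gives $J\le C\tau$ for $\tau\ge1$. By Cauchy–Schwarz, an interval of length $2Y$ holds at most $C(Y/L)^{1/2}$ of $\int|\psi|^2dy$ at $\tau=L$. This tends to zero with $\varepsilon$, which proves (i).

For (ii), put $\beta=r-1$. The function $Qe^{i\beta\tau}$ is a soliton of (4), and $\psi_0=e^{i\theta}Q(1-\varepsilon ye^{-i\theta})$. Direct calculation gives

$$
\operatorname{Im}(\bar\psi_0\psi_0')=\varepsilon Q^2\sin\theta,\qquad\int|\psi_0|^2dy=\int Q^2dy+O(\varepsilon^2).
$$

The mean wavenumber is therefore $\kappa=\varepsilon\sin\theta+O(\varepsilon^3)$. Write

$$
\psi(y,\tau)=e^{i(\kappa y-\beta\kappa^2\tau)}\,\tilde\psi(y-2\beta\kappa\tau,\tau).
$$

Then $\tilde\psi$ solves the same equation, and its current $j=\operatorname{Im}(\overline{\tilde\psi}\,\tilde\psi_y)$ has $\int j\,dy=0$ for all $\tau$.

We use orbital stability in its quantitative form [15]: data within $O(\varepsilon)$ of $e^{i\theta}Q$ in $H^1$ remain within $O(\varepsilon)$ of the set of translates and phase rotations of $Q$. Thus, for some $\gamma(\tau)$ and $X(\tau)$,

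$$
\tilde\psi=e^{i\gamma}\big[Q(y-X)+\zeta\big],\qquad\|\zeta\|_{H^1}\le C\varepsilon\quad\text{for all }\tau. \tag{17}
$$

It remains to bound the drift $X$ up to $\tau=L=O(1/\varepsilon)$. Let $\chi(y)=y$ for $|y|\le1/\varepsilon$, continued by constants, and put $m(\tau)=\int\chi|\tilde\psi|^2dy$. Then $m(0)=O(\varepsilon)$.

The function $M(X)=\int\chi(y)Q^2(y-X)\,dy$ is odd and increasing, and its slope is bounded below for $|X|\le1/\varepsilon$. With $X_*=\min(|X|,1/\varepsilon)$, Eq. (17) gives $|m-M(X)|\le C\varepsilon(1+X_*)$. For small $\varepsilon$ it follows that

$$
X_*\le C(|m|+\varepsilon). \tag{18}
$$

The continuity equation and $\int j\,dy=0$ give

$$
m'=2\beta\int_{|y|\le1/\varepsilon}j\,dy=-2\beta\int_{|y|>1/\varepsilon}j\,dy .
$$

While $|X|\le1$, the soliton is exponentially small on the last domain, so $|m'|\le C\varepsilon^2$ by (17). Since $m$ is continuous, this bound and (18) imply $|m|+|X|\le C\varepsilon$ throughout $0\le\tau\le L$.

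Consequently $|\psi|$ stays within $O(\varepsilon)$ in $L^2$ of $Q(y-2\beta\varepsilon\tau\sin\theta)$. The center of this profile corresponds to (7). The interval of half-width $Y$ around it holds the fraction $\tanh Y=1-\eta/2$ of $\int Q^2dy$. Choosing $\varepsilon$ small and then $\Lambda$ large proves (ii). ∎

In conclusion, we have proved that a normal beam can turn a self-defocusing tilted beam into a soliton whose output is set by the relative phase. Compared with Ref. [4], the number of outputs and the number of diffraction lengths are arbitrary, the efficiency approaches one, and comparable amplitudes are not required. The threshold is $I=K-\pi/2$ and the routing law is (7). Unlike a diametric-drive state, the soliton propagates independently of the beam that created it.

The theorems concern wide beams near the zero-diffraction angle and a high-order NB, and we have not optimized the very restrictive smallness conditions. They do not cover the few-site beams at $K\approx0.84\pi$ used in the experiment of Ref. [4]. At such tilts our mechanism would need an NB intensity of order one, and we expect modulational instability to develop before a wide TB can leave. A proof in that regime remains open.

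---

[1] D. N. Christodoulides and R. I. Joseph, Opt. Lett. **13**, 794 (1988).

[2] H. S. Eisenberg *et al.*, Phys. Rev. Lett. **81**, 3383 (1998).

[3] R. Morandotti *et al.*, Phys. Rev. Lett. **86**, 3296 (2001).

[4] Y. Linzon, Y. Sivan, B. Malomed, M. Zaezjev, R. Morandotti, and S. Bar-Ad, Phys. Rev. Lett. **97**, 193901 (2006).

[5] S. Batz and U. Peschel, Phys. Rev. Lett. **110**, 193901 (2013).

[6] M. Wimmer *et al.*, Nature Phys. **9**, 780 (2013).

[7] Y. Pei *et al.*, Opt. Lett. **43**, 118 (2018); **44**, 5949 (2019).

[8] H. Sakaguchi and B. A. Malomed, Phys. Rev. E **99**, 022216 (2019); for a review see B. A. Malomed, arXiv:2210.01507.

[9] G. P. Agrawal, P. L. Baldeck, and R. R. Alfano, Phys. Rev. A **40**, 5063 (1989).

[10] M. Shalaby, F. Reynaud, and A. Barthelemy, Opt. Lett. **17**, 778 (1992).

[11] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, arXiv:1010.4576.

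[12] T. Kato, in *Studies in Applied Mathematics*, Adv. Math. Suppl. Stud. **8**, 93 (1983); R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994).

[13] P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A **122**, 85 (1992); for the use of Wiener norms see R. Carles, E. Dumas, and C. Sparber, SIAM J. Math. Anal. **42**, 489 (2010).

[14] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes Vol. 10 (AMS, 2003).

[15] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).
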